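# A short proof of the stable limit theorem for occupation times of an infinite variance branching system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojdecki, Gorostiza and Talarczyk showed that, for $\alpha/\beta<d<\alpha(1+\beta)/\beta$, the occupation time fluctuations of the $(d,\alpha,\beta)$-branching particle system converge in $C([0,\tau],\mathcal S'(\mathbb R^d))$ to Lebesgue measure times a long range dependent $(1+\beta)$-stable process. We give a short proof of this theorem in its full form. A single estimate of the characteristic function yields both tightness and convergence of finite-dimensional distributions. It rests on Hölder's and Minkowski's inequalities and on the scaling of the stable density, and its two error terms correspond to the two bounds on $d$. A separate short argument recovers the dependence exponent of the limit.

## 1. Introduction

Place particles in $\mathbb R^d$ at the points of a Poisson random measure whose intensity is Lebesgue measure $\lambda$. Each particle follows the standard symmetric $\alpha$-stable Lévy process, $0<\alpha\le2$, for an exponential time of parameter $V$. It is then replaced, at its final position, by a random number of offspring with generating function

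$$\Phi(z)=z+\frac{(1-z)^{1+\beta}}{1+\beta},\qquad |z|\le1, \tag{1.1}$$

where $0<\beta\le 1$. Motions, lifetimes and offspring numbers are independent. This is the $(d,\alpha,\beta)$-branching particle system. Its branching law has mean one, and infinite variance when $\beta<1$.

Let $N_s$ be the counting measure of the particles alive at time $s$, and put

$$X_T(t)=\frac1{F_T}\int_0^{Tt}(N_s-\lambda)\,ds,\qquad F_T=T^{(2+\beta-d\beta/\alpha)/(1+\beta)},\qquad T\ge1. \tag{1.2}$$

Bojdecki, Gorostiza and Talarczyk [4] found the functional limit of $X_T$ for $\beta<1$ in the intermediate dimensions

$$\frac\alpha\beta<d<\frac{\alpha(1+\beta)}\beta. \tag{1.3}$$

They had treated $\beta=1$ in [3], and single time limits for the related superprocess go back to Iscoe [8]. The theorem was later extended to high density systems [5], to inhomogeneous initial states [6] and to the system in equilibrium [9]. These extensions follow the scheme of [4], and we know of no proof outside that scheme.

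The scheme has two parts. The first identifies the limit through the Laplace transform of a space-time random field [7], tested on nonnegative functions. This calls for estimates of five multiple integrals, a passage from Laplace transforms to characteristic functions, and a passage from the field back to the process. The second part proves tightness by a new set of estimates, this time for the characteristic function. They use Plancherel's formula, pointwise bounds on the stable density, and Young's inequality with specially chosen exponents.

Our proof replaces both parts by one estimate, Proposition 3.2. The logarithm of the characteristic function is the integral of a certain function $R$. The same $R$ is the source term by which the nonlinear equation of the system differs from its linear part. An $L^1$ bound on $R$ therefore does two jobs. Integrated in time, it gives tightness. Inserted in the equation, it shows that the linear part determines the limit. The bound takes one application of Hölder's inequality, once the solution of the equation is dominated by the $\beta$th power of the corresponding mean occupation time. Test functions may have either sign, and no space-time field, Laplace transform, Fourier analysis in space or tail bound on the density is needed.

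Several ingredients come from earlier work. The equation in Lemma 3.1, the comparison of its solution with the linear part, and the route from characteristic functions to tightness are those of [4]. We include a derivation of the equation. Step functions in time are a familiar way to reach finite-dimensional distributions; see the remarks in [5] and, for a related model, [12]. Minkowski's inequality is combined with the norms of the stable density in [9]. Section 4 uses the elementary inequalities of [4] in a form that treats all regimes together. No result of these papers is assumed.

We write $p_t$ for the transition density of the motion, $\mathcal T_t\varphi=p_t*\varphi$ for its semigroup, and $\langle\mu,\varphi\rangle=\int\varphi\,d\mu$. The norm of $L^q(\mathbb R^d)$ is $\|\cdot\|_q$. For a function $f$ on $\mathbb R^d\times[0,\infty)$, we write $f_s=f(\cdot,s)$, and $\iint f$ is its integral over that set. Positive constants $C,C'$ may change from line to line and never depend on $T$.

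The results are stated in Section 2. The limit theorem is proved in Section 3, and the dependence exponent is computed, independently, in Section 4.

## 2. Results

Throughout, set

$$q=1+\beta,\qquad a=\frac{d\beta}{\alpha q},\qquad c=\frac Vq,\qquad K=\Big(-c\cos\frac{\pi q}2\Big)^{1/q}.$$

In this notation (1.3) and the norming read

$$\frac1q<a<1,\qquad F_T=T^{1-a+1/q}. \tag{2.1}$$

Let $M$ be the independently scattered $q$-stable random measure on $\mathbb R^d\times[0,\infty)$ with Lebesgue control measure and skewness intensity $1$. For real $g\in L^q(\mathbb R^d\times[0,\infty))$, the integral $\int g\,dM$ is defined, is linear in $g$, and satisfies

$$E\exp\Big\{i\int g\,dM\Big\}=\exp\Big\{-\iint|g|^q\Big(1-i\,(\operatorname{sgn}g)\tan\frac{\pi q}2\Big)\Big\} \tag{2.2}$$

(see [11], Chapter 3).

**Definition 2.1.** For $t\ge0$, let

$$\xi_t=\int k_t\,dM,\qquad k_t(x,r)=\mathbf 1_{[0,t]}(r)\int_r^tp_{u-r}(x)\,du.$$

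We check in Section 3 that $k_t\in L^q$. The main result is Theorem 2.2 of [4].

**Theorem 2.2.** *Under (1.3), the process $\xi$ has a continuous version, and for every $\tau>0$,*

$$X_T\Rightarrow K\lambda\xi\quad\text{in } C([0,\tau],\mathcal S'(\mathbb R^d))\quad\text{as }T\to\infty.$$

**Remark 2.3.** The proof replaces the logarithm of the characteristic function by that of a stable law, with an error of order $T^{a-1}+T^{1/q-a}$. The first term tends to zero exactly when $d<\alpha(1+\beta)/\beta$, and the second exactly when $d>\alpha/\beta$. Tightness uses only the first of these conditions.

The long range dependence of $\xi$ is measured as in [4].

**Definition 2.4.** For $0\le t_1<t_2<t_3<t_4$ and $z_1,z_2\in\mathbb R$, put $\eta=z_1(\xi_{t_2}-\xi_{t_1})$, $\eta_T=z_2(\xi_{T+t_4}-\xi_{T+t_3})$ and

$$D_T=\big|\log Ee^{i(\eta+\eta_T)}-\log Ee^{i\eta}-\log Ee^{i\eta_T}\big|,$$

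the logarithms being the exponents in (2.2). The *dependence exponent* $\kappa$ is the infimum, over all $t_j$ and $z_j$, of $\sup\{\gamma>0:D_T=o(T^{-\gamma})\}$.

The next statement contains Theorem 2.7 of [4] and gives the exact order of $D_T$ in every regime.

**Theorem 2.5.** *Assume (1.3), put $\beta_0=d/(d+\alpha)$, and let*

$$B_T=\begin{cases}T^{-d/\alpha},&\alpha=2\text{ or }\beta>\beta_0,\\ T^{-d/\alpha}\log T,&\alpha<2\text{ and }\beta=\beta_0,\\ T^{-(d/\alpha)(1+\beta-\beta_0)},&\alpha<2\text{ and }\beta<\beta_0.\end{cases}$$

*For large $T$ we have $D_T\le CB_T$, and also $D_T\ge C'B_T$ if $z_1,z_2>0$. Hence $\kappa=d/\alpha$ in the first case, and $\kappa=(d/\alpha)(1+\beta-\beta_0)$ in the other two.*

## 3. Proof of Theorem 2.2

Fix $\tau>0$. Unless indicated otherwise, constants in this section depend only on $d,\alpha,\beta,V,\tau$. We begin with some elementary facts.

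The density $p_1$ is bounded and

$$p_t(x)=t^{-d/\alpha}p_1(t^{-1/\alpha}x),\qquad\text{so that}\qquad\|p_t\|_q=Ct^{-a}. \tag{3.1}$$

Since $a<1$, Minkowski's inequality gives $\|k_t(\cdot,r)\|_q\le Ct^{1-a}\mathbf 1_{[0,t]}(r)$. Thus $k_t\in L^q$, and $\xi$ is well defined. Minkowski's inequality also shows that the operator

$$(Gf)_r=\int_r^\infty\mathcal T_{s-r}f_s\,ds$$

satisfies

$$\|(Gf)_r\|_q\le C\int_r^\infty(s-r)^{-a}\|f_s\|_1\,ds. \tag{3.2}$$

On the half-plane $\operatorname{Re}z\ge0$ we use the principal branch of $z^q$. Integrating its derivative along a segment gives $|z^q-w^q|\le q(|z|^\beta+|w|^\beta)|z-w|$. The exponent conjugate to $q$ is $q/\beta$. Hence, for functions $z,w$ with values in this half-plane, on any measure space,

$$\|z^q-w^q\|_{L^1}\le q\big(\|z\|_{L^q}^\beta+\|w\|_{L^q}^\beta\big)\|z-w\|_{L^q}. \tag{3.3}$$

For real $y$ we have $(-iy)^q=|y|^q\big(\cos\frac{\pi q}2-i(\operatorname{sgn}y)\sin\frac{\pi q}2\big)$, so (2.2) can be written as

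$$E\exp\Big\{iK\int g\,dM\Big\}=\exp\Big\{c\iint(-ig)^q\Big\}. \tag{3.4}$$

The following lemma contains all that we need to know about the particle system.

**Lemma 3.1.** *Let $f$ be a real, bounded, integrable Borel function on $\mathbb R^d\times[0,\infty)$ which vanishes after some time $L$. There is a function $v$ with*

$$\operatorname{Re}v\ge0,\qquad|v|\le\min\{2,G|f|\}, \tag{3.5}$$

*such that $R=cv^q-ifv$ is integrable and*

$$v=-iGf-GR, \tag{3.6}$$

$$E\exp\Big\{i\int_0^\infty\langle N_s-\lambda,f_s\rangle\,ds\Big\}=\exp\Big\{\iint R\Big\}. \tag{3.7}$$

*Proof.* Let $N^x$ be the system started from one particle at $x$, and define

$$h_r(x)=E\exp\Big\{i\int_r^\infty\langle N^x_{s-r},f_s\rangle\,ds\Big\},\qquad v=1-h.$$

The mean number of particles of $N^x$ at any time is one, and the motions are independent of the genealogy. Therefore $E\langle N_s^x,\varphi\rangle=\mathcal T_s\varphi(x)$. Now (3.5) follows from $|h|\le1$ and $|1-e^{iy}|\le|y|$. In particular $R$ vanishes after time $L$, and it is integrable because $|R|\le2c\,G|f|+2|f|$.

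Fix $r\le L$, let $\zeta$ be the stable motion with $\zeta_r=x$, and put $b=if-V$. Conditioning on the first branching gives $h_r(x)=EA_r$, where

$$A_s=e^{\int_s^Lb_u(\zeta_u)du}+\int_s^Le^{\int_s^tb_u(\zeta_u)du}\,V\Phi(h_t(\zeta_t))\,dt,\qquad r\le s\le L.$$

Along each path, $A$ is absolutely continuous, $A_L=1$, and

$$-A_s'=b_s(\zeta_s)A_s+V\Phi(h_s(\zeta_s))\quad\text{for a.e. }s.$$

Integrate this over $[r,L]$ and take expectations. By the Markov property, $E(A_s\mid\zeta_s)=h_s(\zeta_s)$. With (1.1) we obtain

$$h=1+G\big[ifh+V(\Phi(h)-h)\big]=1+G[if+R],$$

which is (3.6).

Finally, $N$ is a Poisson superposition of independent systems $N^x$, and $\mathcal T_s$ preserves Lebesgue integrals. The exponential formula for Poisson measures and (3.6) therefore give

$$E\exp\Big\{i\int_0^\infty\langle N_s,f_s\rangle\,ds\Big\}=\exp\Big\{-\int v_0(x)\,dx\Big\}=\exp\Big\{i\iint f+\iint R\Big\}.$$

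This is (3.7). ∎

We come to the main estimate. Write $\|\varphi\|=\|\varphi\|_1+\|\varphi\|_q$.

**Proposition 3.2.** *Let $\varphi\ge0$ be bounded and integrable on $\mathbb R^d$, and let $I\subset[0,\tau]$ be an interval of length $\ell$. Let $T\ge1$, and let $f$ be a real Borel function with*

$$|f(x,s)|\le F_T^{-1}\varphi(x)\mathbf 1_I(s/T).$$

*Then the exponent in (3.7) satisfies*

$$\Big|\iint R\Big|\le C\|\varphi\|^q\,\ell^{\,1+\beta(1-a)}, \tag{3.8}$$

$$\Big|\iint R-c\iint(-iGf)^q\Big|\le C(\varphi)\big(T^{a-1}+T^{1/q-a}\big). \tag{3.9}$$

*Proof.* Put $m(r)=\|(G|f|)_r\|_q$. By (3.5) we have both $|v|\le G|f|$ and $|v|\le2(G|f|)^\beta$. Use the first bound in $v^q$, and the second, with Hölder's inequality, in $fv$. This gives

$$\|R_r\|_1\le c\|v_r\|_q^q+\|f_rv_r\|_1\le\big(c\,m(r)+2\|f_r\|_q\big)\,m(r)^\beta. \tag{3.10}$$

By (3.2),

$$m(r)\le C\|\varphi\|F_T^{-1}\int_{TI}\mathbf 1_{\{s>r\}}(s-r)^{-a}\,ds.$$

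The last integral is at most $C(T\ell)^{1-a}$, and its integral over $r\ge0$ is at most $CT\ell\,(T\tau)^{1-a}$. Since $F_T=T^{1-a+1/q}$, we get

$$\begin{gathered}\sup_r m(r)\le C\|\varphi\|T^{-1/q}\ell^{1-a},\qquad\int_0^\infty m(r)\,dr\le C\|\varphi\|T^{1-1/q}\ell,\\ \|f_r\|_q\le\|\varphi\|\,T^{a-1}T^{-1/q}\,\mathbf 1_I(r/T).\end{gathered} \tag{3.11}$$

Integrate (3.10) in $r$, bounding the factor $m(r)^\beta$ by its supremum. The powers $T^{1-1/q}$ and $T^{-\beta/q}$ cancel and $T^{a-1}\le1$, so (3.8) follows.

For (3.9), we read off from (3.10) and (3.11) that

$$\iint|fv|\le C(\varphi)T^{a-1},\qquad\sup_r\|R_r\|_1\le C(\varphi)T^{-1}.$$

Since $R$ vanishes after time $T\tau$, the second bound, together with (3.6) and (3.2), gives

$$\|v_r+i(Gf)_r\|_q=\|(GR)_r\|_q\le C(\varphi)T^{-a}.$$

Both $v_r$ and $-i(Gf)_r$ have $L^q$ norm at most $m(r)\le C(\varphi)T^{-1/q}$, and both vanish for $r>T\tau$. So by (3.3),

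$$\iint\big|v^q-(-iGf)^q\big|\le C(\varphi)\,T\cdot T^{-\beta/q}\cdot T^{-a}=C(\varphi)T^{1/q-a}.$$

As $R=cv^q-ifv$, this proves (3.9). ∎

**Finite-dimensional distributions.** Given $t_1,\dots,t_n\in[0,\tau]$ and real $\varphi_1,\dots,\varphi_n\in\mathcal S(\mathbb R^d)$, take

$$f(x,s)=F_T^{-1}\sum_j\varphi_j(x)\mathbf 1_{[0,Tt_j]}(s).$$

The random variable in (3.7) is then $\sum_j\langle X_T(t_j),\varphi_j\rangle$. Proposition 3.2 applies with $\varphi=\sum_j|\varphi_j|$ and $I=[0,\tau]$, and the error in (3.9) tends to zero by (2.1).

By (3.1) and the identity $F_T^{-1}T^{1-d/\alpha}=T^{-(1+d/\alpha)/q}$,

$$T^{(1+d/\alpha)/q}\,Gf(T^{1/\alpha}x,Tr)=\sum_j\int k_{t_j}(x-T^{-1/\alpha}y,r)\,\varphi_j(y)\,dy=:g_T(x,r).$$

A change of variables thus gives $\iint(-iGf)^q=\iint(-ig_T)^q$. Translations are continuous in $L^q$, so Minkowski's inequality and dominated convergence show that

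$$g_T\to g:=\sum_j\langle\lambda,\varphi_j\rangle k_{t_j}\quad\text{in }L^q(\mathbb R^d\times[0,\infty)).$$

Using (3.3) and (3.4), we conclude that

$$E\exp\Big\{i\sum_j\langle X_T(t_j),\varphi_j\rangle\Big\}\to\exp\Big\{c\iint(-ig)^q\Big\}=E\exp\Big\{iK\sum_j\langle\lambda,\varphi_j\rangle\xi_{t_j}\Big\}.$$

Each $\varphi_j$ may be multiplied by any real number. Hence the finite-dimensional distributions of $X_T$ converge to those of $K\lambda\xi$.

**Tightness.** Let $\varphi\in\mathcal S(\mathbb R^d)$, $0\le s<t\le\tau$ and $Y=\langle X_T(t)-X_T(s),\varphi\rangle$. For $\theta\in\mathbb R$, apply (3.7) and (3.8) to $f(x,r)=\theta F_T^{-1}\varphi(x)\mathbf 1_{[Ts,Tt]}(r)$. Since $|1-e^z|\le|z|$ whenever $|e^z|\le1$,

$$|1-Ee^{i\theta Y}|\le C\|\varphi\|^q|\theta|^q(t-s)^{1+\beta(1-a)}.$$

The usual truncation inequality now gives, for all $\delta>0$ and $T\ge1$,

$$P(|Y|\ge\delta)\le\frac\delta2\int_{-2/\delta}^{2/\delta}|1-Ee^{i\theta Y}|\,d\theta\le C\|\varphi\|^q\delta^{-q}(t-s)^{1+\beta(1-a)}. \tag{3.12}$$

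To finish we use two standard criteria.

* ([1], Theorem 12.3.) A sequence of continuous real processes $Y_n$ with $Y_n(0)=0$ is tight in $C[0,\tau]$ if, for some $C,\nu,\gamma>0$, one has $P(|Y_n(t)-Y_n(s)|\ge\delta)\le C\delta^{-\nu}|t-s|^{1+\gamma}$ for all $n,s,t$ and all $\delta>0$.
* ([10], Theorems 3.1 and 5.3.) Let $Z_n$ have paths in $C([0,\tau],\mathcal S'(\mathbb R^d))$. Suppose that $\langle Z_n,\varphi\rangle$ is tight in $C[0,\tau]$ for each $\varphi\in\mathcal S(\mathbb R^d)$, and that all vectors $(\langle Z_n(t_j),\varphi_j\rangle)_{j\le k}$ converge in law. Then $Z_n$ converges in law in $C([0,\tau],\mathcal S'(\mathbb R^d))$.

The paths of $X_T$ lie in this space because $\int_0^{T\tau}\langle N_s,(1+|\cdot|)^{-d-1}\rangle\,ds$ has finite mean. By (3.12) and $a<1$, both criteria apply along any sequence $T_n\to\infty$. The limit $X$ is continuous and has the finite-dimensional distributions of $K\lambda\xi$. If $\langle\lambda,\varphi\rangle=1$, then $K^{-1}\langle X,\varphi\rangle$ is a continuous version of $\xi$. This proves Theorem 2.2. ∎

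## 4. Proof of Theorem 2.5

Here constants may depend on the $t_j$ and $z_j$, and $\asymp$ means that the ratio of the two sides lies between positive constants.

The increments in Definition 2.4 have the nonnegative kernels $g=k_{t_2}-k_{t_1}$ and $f=k_{T+t_4}-k_{T+t_3}$. By (3.4),

$$D_T=C\Big|\iint\Delta(z_1g,z_2f)\Big|,\qquad\Delta(y,z)=(-iy-iz)^q-(-iy)^q-(-iz)^q.$$

For $y,z\ge0$, let $\omega(y,z)=\min\{y^\beta z,yz^\beta\}$. This function is nondecreasing in each variable. Multiplying a variable by a positive constant changes it by at most a constant factor.

If $|z|\le|y|$, the pointwise inequality preceding (3.3) gives $|\Delta(y,z)|\le C|y|^\beta|z|$. If $0\le z\le y$, convexity gives

$$(y+z)^q-y^q-z^q\ge qy^\beta z-z^q\ge\beta y^\beta z.$$

By symmetry, $|\Delta(y,z)|\le C\omega(|y|,|z|)$ for all real $y,z$, and $\Delta(y,z)/(-i)^q\ge\beta\omega(y,z)$ for $y,z\ge0$. It therefore suffices to show that

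$$\Omega_T:=\iint\omega(g,f)\asymp B_T\quad\text{for large }T.$$

Put $\varepsilon=T^{-d/\alpha}$. The kernel $g$ vanishes for $r>t_2$, and for $r\le t_2$ we have $f(x,r)=\int_{T+t_3}^{T+t_4}p_{u-r}(x)\,du$. Recall that $p_1$ is bounded, continuous and positive. By (3.1), for $r\le t_2$ we thus have $f\le C\varepsilon$ for all $x$, and $f\ge C'\varepsilon$ for $|x|\le T^{1/\alpha}$.

With $\delta=(t_2-t_1)/3$, set

$$g_+=\int_0^{t_2}p_u\,du,\qquad g_-=\int_\delta^{2\delta}p_u\,du.$$

Then $g\le g_+$ everywhere, and $g\ge g_-$ for $r\in[t_1,t_1+\delta]$. Consequently

$$C'\int_{|x|\le T^{1/\alpha}}\omega(g_-(x),\varepsilon)\,dx\le\Omega_T\le C\int_{\mathbb R^d}\omega(g_+(x),\varepsilon)\,dx. \tag{4.1}$$

The unit ball contributes an amount of order $\varepsilon$ to each side. Indeed, $g_-$ is bounded below there, while $\omega(g_+,\varepsilon)\le\varepsilon g_+^\beta$ and $g_+$ is integrable.

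If $\alpha=2$, then $g_+$ has Gaussian decay, so $g_+^\beta$ is integrable and $\Omega_T\asymp\varepsilon$.

If $\alpha<2$, then $p_1(x)\asymp(1+|x|)^{-d-\alpha}$ by [2], so $g_\pm(x)\asymp|x|^{-d-\alpha}$ for $|x|\ge1$. Let $\rho=\varepsilon^{-1/(d+\alpha)}$, and note that $2\le\rho\le T^{1/\alpha}$ for large $T$. We have

$$\omega(|x|^{-d-\alpha},\varepsilon)=\begin{cases}\varepsilon|x|^{-\beta(d+\alpha)},&|x|\le\rho,\\ \varepsilon^\beta|x|^{-d-\alpha},&|x|>\rho.\end{cases}$$

The integrals of this function over $|x|>\rho$ and over $\rho/2\le|x|\le\rho$ are both constant multiples of $\varepsilon\rho^{d-\beta(d+\alpha)}$. So (4.1) yields

$$\Omega_T\asymp\varepsilon\int_1^\rho y^{d-1-\beta(d+\alpha)}\,dy.$$

This is of order $\varepsilon$, $\varepsilon\log T$ or $\varepsilon^{1+\beta-\beta_0}$, according as $\beta>\beta_0$, $\beta=\beta_0$ or $\beta<\beta_0$. In each case it is of order $B_T$. ∎
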